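# CP violation in averaged oscillations of atmospheric neutrinos: analytical formulae without decoupling of the third state

Claude

*Autonomous unpublished manuscript*

## Abstract

Sub-GeV atmospheric neutrinos crossing the Earth probe the CP phase $\delta$ through probabilities averaged over unresolved fast oscillations. The known compact formulae for these averages assume that the third eigenstate decouples. Their error is of first order in $\varepsilon\simeq 2EV/|\Delta m_a^2|$ if the vacuum angle $\theta_{13}$ is used, and of second order if its matter value at the surface is used. In this paper we remove that assumption. We prove that discarding the interference of the third matter eigenstate at a single point, the midpoint of the track, reproduces the average over a smooth energy bin up to ${\cal O}(\varepsilon^3)$. The density profile need not be layered or symmetric. The third order is sharp, and no other point of the track guarantees it. For a layered Earth the result holds to all orders in $\varepsilon$ in generic directions. We bound the error explicitly for any bin shape and write the probabilities in compact form. At 1 GeV the coefficient of the CP term changes by about $+11\%$ or $-9\%$, depending on the mass ordering.

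## 1 Introduction

Atmospheric neutrinos below about 1 GeV offer a measurement of the leptonic CP phase which is independent of accelerator beams [1, 2]. Detectors do not resolve their oscillations in the large mass splitting $\Delta m_a^2$, so the quantities of interest are bin averages. Ioannisian, Pokorski, Rosiek and Ryczkowski [3] expressed these averages through two effective parameters, $\alpha_X$ and $\phi_X$, for a symmetric layered Earth. They kept $\theta_{13}$ at its vacuum value, neglected transitions to and from the third eigenstate, and tested the accuracy numerically. Earlier, Peres and Smirnov used a matter-corrected $\theta_{13}$ but dropped its variation along the track [4]. They also included the atmosphere, with the vacuum angle [5].

The neglected effects are controlled by $\varepsilon\simeq2EV/|\Delta m_a^2|$, where $V$ is the matter potential. At 1 GeV this is about 0.1 in the crust and 0.4 in the core. Such effects can be computed numerically. Fast codes exist for the unaveraged probabilities [6], and averages can be approximated by expanding the transition matrix around the centres of small bins [7] or by damping phases at fixed eigenvectors [8]. We know of no compact averaged formula that includes these effects with a proved error bound.

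Here we derive such a formula. The neutrino is propagated exactly to the midpoint of its track. There the coherence between the third matter eigenstate and the other two is removed, and exact propagation resumes. The resulting probability has the same bin average as the true one through second order in $\varepsilon$. Averaging the fast phase independently in each layer does not achieve this, because it loses interference terms which survive any energy resolution.

Two known physical effects guide the proof. One is the attenuation of remote density structures by finite energy resolution, found by Ioannisian and Smirnov [9]. The other is the restoration of interference between eigenstate histories with equal delays, the catch-up effect of Kersten and Smirnov [10]. What we add is the midpoint prescription, its error bound and the formulae that follow from it.

Section 2 defines the prescription. Section 3 contains the error bound, its sharpness and the compact formulae. Section 4 describes the consequences for the CP term. In Section 5 we also average over the phases of the deep layers, and Section 6 is a summary. Appendix A proves the estimates needed at complex energy, and Appendix B evaluates the bound for a five-layer Earth. All quoted numbers are evaluations of closed formulae; no simulation is used.

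## 2 Transition matrix for a track through the Earth

We follow the conventions of ref. [3], with $U=U_aO_{13}O_{12}$ and $U_a=O_{23}\,{\rm diag}(1,1,e^{i\delta})$. Writing $\lambda=1/(2E)$, the flavour Hamiltonian is $U_a{\cal H}U_a^\dagger$, where

$$
{\cal H}=\lambda\,O_{13}O_{12}\,{\rm diag}(0,\Delta m_\odot^2,\Delta m_a^2)\,O_{12}^TO_{13}^T+V(x)\,{\rm diag}(1,0,0)
\tag{2.1}
$$

is real and symmetric. For antineutrinos $V\to-V$ and $\delta\to-\delta$. We abbreviate $s=\sin\theta_{13}$, $c=\cos\theta_{13}$ and

$$
m=\Delta m_\odot^2,\qquad D=\min\left(|\Delta m^2_{31}|,|\Delta m^2_{32}|\right),\qquad D_+=D+m .
\tag{2.2}
$$

The track has length $L$, including its part in the atmosphere. For now it consists of finitely many uniform layers, with transition matrices $S_i=e^{-i{\cal H}_ix_i}$. Let $u_i$ be the unit eigenvector of ${\cal H}_i$ which becomes $\nu_3$ in vacuum; it is known in closed form [6, 11]. We call it *state 3* and put $\Pi_i=u_iu_i^T$. The range of $1-\Pi_i$ is the *doublet*.

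Cut the track at its midpoint, assumed not to lie on a boundary. Number the layers of each half from its end inwards, and set $T_\pm=S_1^\pm\cdots S_{k_\pm}^\pm$, with $+$ for the detector side and $-$ for the source side. Since each $S_i$ is symmetric, the transition matrix has the familiar form (see e.g. [6])

$$
S=U_aT_+T_-^TU_a^\dagger,\qquad P_{\alpha\beta}=|S_{\beta\alpha}|^2 .
\tag{2.3}
$$

With $\Pi=uu^T$ the projector at the midpoint, we split $S=A+B$ and define

$$
\begin{gathered}
A=U_aT_+(1-\Pi)T_-^TU_a^\dagger,\qquad B=U_aT_+\Pi\, T_-^TU_a^\dagger,\\
I_{\alpha\beta}=|A_{\beta\alpha}|^2+|B_{\beta\alpha}|^2 .
\end{gathered}
\tag{2.4}
$$

The rows and columns of $I$ sum to one. If every $u_i$ is replaced by its vacuum value, $I$ reduces to the averaged probability of ref. [3]. We make no such replacement.

## 3 Averaged probabilities without decoupling

### 3.1 Averaging over an energy bin

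Let $\langle f\rangle=\int w(\lambda)f(\lambda)\,d\lambda$. The normalised weight $w\ge0$ includes the flux, cross section and detector response. It vanishes outside a finite interval with lower end $\lambda_0=1/(2E_{\max})$. We assume

$$
\varepsilon\equiv\frac{2E_{\max}|V|_{\max}}{D}<\frac1{1+\sin2\theta_{13}} .
\tag{3.1}
$$

For the Earth model of ref. [3] this allows $E_{\max}$ up to 2.0 GeV on all tracks, and up to 4.9 GeV on tracks missing the core. There is no lower limit on the energy.

With $\varepsilon_V=2E_{\max}|V|/D$, define

$$
\tau(V)=\frac{\varepsilon_V\sin2\theta_{13}}{1-\varepsilon_V+\sqrt{(1-\varepsilon_V)^2-\varepsilon_V^2\sin^22\theta_{13}}},
\qquad \tau=\tau(|V|_{\max}),\qquad p=\frac{1+\tau^2}{1-\tau^2}.
\tag{3.2}
$$

A boundary $j$ between potentials $V$ and $V'$ is given a strength $\gamma_j$. We also need the total strength $\Gamma$ and a length $\ell_s$ which accounts for the slow phases:

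$$
\gamma_j=p\,|\tau(V)-\tau(V')|,\qquad \Gamma=\sum_j\gamma_j,\qquad \ell_s=\left(\frac m{D_+}+2\tau^2\right)L .
\tag{3.3}
$$

The shape of the bin enters through the non-increasing function

$$
\rho(\ell)=\inf_{N\ge0}\frac{\|w^{(N)}\|}{(D_+\ell)^N}\quad(\ell>0),\qquad \rho(\ell)=1\quad(\ell\le0).
\tag{3.4}
$$

Here $\|w^{(N)}\|=\int|w^{(N)}|\,d\lambda$, with delta functions counted by the modulus of their coefficients and more singular derivatives given infinite norm. A rectangular bin of width $\Delta\lambda$ has $\|w'\|=2/\Delta\lambda$.

Insert $1=\Pi_i+(1-\Pi_i)$ in every layer. This gives a finite sum $S_{\beta\alpha}=\sum_\sigma a_\sigma$ over *histories*, where $\sigma(x)=1$ in layers crossed in state 3 and $\sigma(x)=0$ otherwise. Let $\ell_\sigma=\int\sigma\,dx$. A history has a *transition* at each boundary where it changes value.

We estimate the interference of two histories by continuing $\lambda$ to complex values. Appendix A shows that it suffices to treat the normal ordering, and that for ${\rm Re}\,\lambda\ge\lambda_0$:

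1. The projectors are analytic in $\lambda$, and $\|\Pi_i\|=\|1-\Pi_i\|\le p$.
2. A vector in state 3 has at least a fraction $1-\tau^2$ of its squared norm along the vacuum $\nu_3$. A vector in the doublet has at most a fraction $\tau^2$.
3. At boundary $j$, a vector $\psi$ of either type splits into a part of the other type, of norm at most $\gamma_j|\psi|$, and a part of the same type, of norm at most $(1+\gamma_j)|\psi|$.

Inside a layer, $d\ln|\psi|/dx$ equals ${\rm Im}\,\lambda$ times the expectation value of the vacuum mass-squared matrix, whose eigenvalues are $0$, $m$ and $D_+$. By property 2, this expectation value lies in $[D_+(1-\tau^2),D_+]$ for state 3 and in $[0,m+D_+\tau^2]$ for the doublet. Hence, for real $\lambda\geq\lambda_0$ and $t\ge0$,

$$
\begin{aligned}
|a_\sigma(\lambda-it)|&\le p\,\kappa_\sigma\,e^{-tD_+(1-\tau^2)\ell_\sigma},\\
|a_{\sigma'}(\lambda+it)|&\le p\,\kappa_{\sigma'}\,e^{tD_+\ell_{\sigma'}+t(m+D_+\tau^2)L}.
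\end{aligned}
\tag{3.5}
$$

Here $\kappa_\sigma$ is the product of $\gamma_j$ over the transitions of $\sigma$ and of $1+\gamma_j$ over the other boundaries.

The function $F(\lambda)=a_\sigma(\lambda)\,[a_{\sigma'}(\lambda^*)]^*$ is analytic and obeys

$$
|F(\lambda-it)|\le p^2\kappa_\sigma\kappa_{\sigma'}e^{-\omega t},\qquad \omega=D_+(\ell_\sigma-\ell_{\sigma'}-\ell_s).
\tag{3.6}
$$

If $\omega>0$, then

$$
F_N(\lambda)=\frac{i^N}{(N-1)!}\int_0^\infty t^{N-1}F(\lambda-it)\,dt
$$

is an $N$-th antiderivative of $F$, bounded by $p^2\kappa_\sigma\kappa_{\sigma'}/\omega^N$. Integration by parts gives $\langle F\rangle=(-1)^N\int w^{(N)}F_N\,d\lambda$. For $N=0$ or $\omega\le0$ we use eq. (3.6) at $t=0$. Exchanging the two histories if necessary, we find

$$
\left|\langle a_\sigma a_{\sigma'}^*\rangle\right|\le p^2\kappa_\sigma\kappa_{\sigma'}\;\rho\left(|\ell_\sigma-\ell_{\sigma'}|-\ell_s\right).
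\tag{3.7}
$$

Now $P-I=2\,{\rm Re}\sum a_\sigma a^*_{\sigma'}$, summed over pairs with $\sigma=1$ and $\sigma'=0$ at the midpoint. Such a pair consists of four half-histories. Label each by its transition $j$ nearest to the midpoint, and let the *depth* $d_j$ be the distance from that boundary to the nearer end of the track. A half-history without transitions gets the label $j=0$, with $d_0=0$ and $\gamma_0=1$. This label is not counted in $\Gamma$.

Between the midpoint and its labelled transition each half-history is constant. Therefore $\ell_\sigma\ge L-d_{j_1}-d_{j_2}$ and $\ell_{\sigma'}\le d_{j_3}+d_{j_4}$, so

$$
\ell_\sigma-\ell_{\sigma'}\ge L-d_{j_1}-d_{j_2}-d_{j_3}-d_{j_4}.
\tag{3.8}
$$

At fixed labels, summing over the remaining choices gives at most a factor $1+2\gamma_j$ per boundary and per history, hence at most $e^{4\Gamma}$ in total. We obtain the main result of this paper:

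$$
\boxed{\;\left|\langle P_{\alpha\beta}\rangle-\langle I_{\alpha\beta}\rangle\right|\le 2p^2e^{4\Gamma}\sum_{j_1,\dots,j_4}\gamma_{j_1}\gamma_{j_2}\gamma_{j_3}\gamma_{j_4}\;\rho\Big(L-\ell_s-\sum_{a=1}^4d_{j_a}\Big)\;}
\tag{3.9}
$$

The labels $j_1,j_3$ run over $0$ and the boundaries of one half, and $j_2,j_4$ over $0$ and those of the other half. The bound holds in every channel, for both orderings, and for neutrinos and antineutrinos. If the bin also covers a range of directions or production heights, one averages the right-hand side over them.

A discarded term escapes suppression only if the depths of its transitions add up to nearly $L$. Each depth is below $L/2$. At least three transitions are therefore needed, unless two occur close to the midpoint.

Eq. (3.9) extends to any profile of bounded variation which is continuous at the midpoint, such as the full PREM model [12]. The sums over $j\neq0$ become integrals with the measure $p\,|d\tau(V(x))|$, whose total mass is $\Gamma$.

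To see this, partition each half at continuity points, and replace $V$ on each cell by its value at the end nearer to the midpoint. Each resulting jump is no stronger than the measure of the cell just inside it, and no deeper than any point of that cell. The bound for the step profile is thus at most the integral bound. As the partition is refined, the potentials converge in $L^1$, so $P$ and $I$ converge uniformly in energy.

### 3.2 Order of the error and the role of the midpoint

We count orders in $\varepsilon$ by letting $D\to\infty$ with $m$, the mixing angles, the profile and the bin fixed. Then $\Gamma$ and $\ell_s$ are ${\cal O}(\varepsilon)$. If $\|w'''\|<\infty$, we also have $\rho(y-\ell_s)\le\min\{1,(K_0\varepsilon/y)^3\}$ for $y>0$ and some constant $K_0$.

Suppose that $V$ is Lipschitz continuous near the midpoint. The terms of eq. (3.9) fall into three groups.

- With at most one non-zero label, $L-\sum d\ge L/2$, and the terms are ${\cal O}(\varepsilon^3)$.
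- With two non-zero labels, at distances $y_1,y_2$ from the midpoint, $L-\sum d=y_1+y_2$. Near the midpoint these terms give ${\cal O}(\varepsilon^2)\iint\rho(y_1+y_2-\ell_s)\,dy_1dy_2={\cal O}(\varepsilon^4)$. Elsewhere they give ${\cal O}(\varepsilon^5)$.
- With three or four non-zero labels, the terms are ${\cal O}(\Gamma^3)$.

It follows that

$$
\langle P_{\alpha\beta}\rangle=\langle I_{\alpha\beta}\rangle+{\cal O}(\varepsilon^3).
\tag{3.10}
$$

More is true for concentric uniform shells, when the midpoint lies in the innermost shell crossed. For impact parameter $b$, every boundary and both ends of the track lie at distances $\sqrt{r^2-b^2}$ from the deepest point. Thus

$$
\ell_\sigma-\ell_{\sigma'}=\sum_r n_r\sqrt{r^2-b^2}
$$

with integer coefficients. For a discarded pair, $\sigma-\sigma'$ takes its largest possible value, 1, in the innermost shell. Hence $n_r>0$ at the smallest radius where this difference changes or the track ends.

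The sum is therefore a non-zero algebraic function of $b$ and has finitely many zeros. There are finitely many pairs, so eq. (3.7) gives the second result. For an infinitely smooth $w$ and all but finitely many of these directions,

$$
\langle P_{\alpha\beta}\rangle=\langle I_{\alpha\beta}\rangle+{\cal O}(\varepsilon^N)\qquad\text{for every }N .
\tag{3.11}
$$

A single example shows that eq. (3.10) is sharp and compares it with other prescriptions. Take $m=0$, a smooth bin, and three layers of equal length $x$ with potentials $V_1,V_2,V_1$. Let $\theta_i^m$ be the 1–3 angle at potential $V_i$, and put

$$
g=\theta_2^m-\theta_1^m={\cal O}(\varepsilon),\qquad z=e^{-i\lambda\Delta m_a^2x},\qquad q_i=e^{-iV_ix\cos2\theta_{13}} .
$$

Up to a common phase and relative corrections ${\cal O}(\varepsilon)$, the $\nu_e\to\nu_e$ amplitudes with transitions are

$$
\begin{aligned}
a_{100}=a_{001}&=-sc\,g\,z\,q_1q_2, & a_{010}&=c^2g^2z\,q_1^2,\\
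a_{110}=a_{011}&=sc\,g\,z^2q_1, & a_{101}&=s^2g^2z^2q_2 .
\end{aligned}
\tag{3.12}
$$

In addition, $|a_{000}|=\cos^2\theta_1^m\cos^2g$ and $|a_{111}|=\sin^2\theta_1^m\cos^2g$. By eq. (3.7), only products with equal powers of $z$ survive the average. Collecting them gives Table 1.

| Prescription | Leading error in $\langle P_{ee}\rangle$ (exact minus approximate) | Order |
|---|---|---|
| Decoupling, vacuum $\theta_{13}$ | $-\langle\theta_1^m-\theta_{13}\rangle\sin4\theta_{13}$ | $\varepsilon$ |
| Decoupling, surface angle $\theta_1^m$ | $\langle g^2\rangle(3\sin^22\theta_{13}-2)$ | $\varepsilon^2$ |
| Independent average in each layer | $\langle g^2\rangle\sin^22\theta_{13}$ | $\varepsilon^2$ |
| Eq. (2.4) with the cut in an outer layer | $\langle g^2\rangle\sin^22\theta_{13}$ | $\varepsilon^2$ |
| Eq. (2.4) with the cut at the midpoint | $-\langle g^3\rangle\sin4\theta_{13}\,{\rm Re}(q_1q_2^*)$ | $\varepsilon^3$ |

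*Table 1: Errors of five prescriptions for the three-layer example.*

The third and fourth prescriptions lose the interference of the mirror pairs $(100,001)$ and $(110,011)$. These pairs have equal $\ell_\sigma$ for any length of the central layer. Given any cut other than the midpoint, we can shorten that layer until the cut lies outside it. The midpoint is therefore the only cut which guarantees third-order accuracy.

### 3.3 Compact formulae for the probabilities

Let $O$ be a real rotation with third column $u$. Consider either of the unitary matrices $K_\pm=T_\pm O$, dropping the label for the moment. Its third column $n=Tu$ defines

$$
\sin\tilde\theta=|n_1|,\qquad \zeta=\frac{n_2}{n_3},\qquad \xi=\arg n_1,\qquad \chi=\arg n_3-\xi ,
\tag{3.13}
$$

with $n_3=0$ understood as a limit. Put

$$
G={\rm diag}(1,e^{i\chi}G_0),\qquad G_0=\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&\zeta\\-\zeta^*&1\end{pmatrix}.
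$$

The third column of $G\,O_{13}(\tilde\theta)$ is $e^{-i\xi}n$. Unitarity then implies

$$
K=G\,O_{13}(\tilde\theta)\,{\rm diag}(Y,e^{i\xi}),
\tag{3.14}
$$

which defines a unitary $2\times2$ matrix $Y$.

We insert this in eq. (2.4), where the phases $\chi$ and $\xi$ drop out of the moduli. Write $X=Y_+Y_-^T$, $s_\pm=\sin\tilde\theta_\pm$, $c_\pm=\cos\tilde\theta_\pm$ and

$$
C_\pm=\frac{\cos\theta_{23}-\zeta_\pm^*\sin\theta_{23}\,e^{\pm i\delta}}{\sqrt{1+|\zeta_\pm|^2}},\qquad
\Sigma_\pm=\frac{\sin\theta_{23}\,e^{\pm i\delta}+\zeta_\pm\cos\theta_{23}}{\sqrt{1+|\zeta_\pm|^2}} .
\tag{3.15}
$$

Up to phases, the electron and muon rows multiplying ${\rm diag}(Y_\pm,e^{i\xi_\pm})$ are $(c_\pm,0,s_\pm)$ and $(-s_\pm\Sigma_\pm,C_\pm,c_\pm\Sigma_\pm)$. Hence, exactly,

$$
\begin{aligned}
I_{ee}&=c_+^2c_-^2|X_{11}|^2+s_+^2s_-^2,\\
I_{\mu e}&=c_+^2\,|C_-X_{12}-s_-\Sigma_-X_{11}|^2+s_+^2c_-^2|\Sigma_-|^2,\\
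I_{e\mu}&=c_-^2\,|C_+X_{21}-s_+\Sigma_+X_{11}|^2+s_-^2c_+^2|\Sigma_+|^2,\\
I_{\mu\mu}&=|C_+C_-X_{22}+s_+s_-\Sigma_+\Sigma_-X_{11}-s_+\Sigma_+C_-X_{12}-s_-C_+\Sigma_-X_{21}|^2\\
&\quad+c_+^2c_-^2|\Sigma_+\Sigma_-|^2 .
\end{aligned}
\tag{3.16}
$$

These expressions include the atmosphere, the detector depth and any asymmetry of the Earth. The parameters $X$, $\tilde\theta_\pm$ and $\zeta_\pm$ do not depend on $\theta_{23}$ or $\delta$.

For a symmetric track $K_+=K_-$, so $X$ is symmetric. Up to a phase it has the form used in ref. [3],

$$
X=\begin{pmatrix}\cos\tilde\alpha\,e^{-i\tilde\phi}&-i\sin\tilde\alpha\\-i\sin\tilde\alpha&\cos\tilde\alpha\,e^{i\tilde\phi}\end{pmatrix}.
\tag{3.17}
$$

With $\tilde s=\sin\tilde\theta$ and $\tilde c=\cos\tilde\theta$, the appearance probability becomes

$$
I_{\mu e}=2\tilde s^2\tilde c^2|\Sigma_-|^2+\tilde c^2\left(|C_-|^2-\tilde s^2|\Sigma_-|^2\right)\sin^2\tilde\alpha+\tilde c^2\tilde s\,\sin2\tilde\alpha\;{\rm Im}\left(\Sigma_-C_-^*e^{-i\tilde\phi}\right).
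\tag{3.18}
$$

The formula of ref. [3] is the case $\tilde\theta=\theta_{13}$, $\zeta=0$. Its structure therefore survives when all transitions of the third state are included.

### 3.4 The effective parameters

On each half of the track choose rotations $O_i$ with third column $u_i$, such that $O_k=O$ and

$$
O_{i+1}=O_i\,e^{\Omega(g_i)},\qquad \Omega(v)=\begin{pmatrix}0_{2\times2}&v\\-v^\dagger&0\end{pmatrix}.
$$

Here $g_i$ is a real two-vector whose length is the angle between $u_i$ and $u_{i+1}$. After removing the phase of state 3, one has $S_i=O_i\,{\rm diag}(Z_i,1)\,O_i^T$, where $Z_i$ describes the doublet in layer $i$. Moving the block-diagonal factors to the right gives, up to an overall phase,

$$
K=O_1\,e^{\Omega(v_1)}\cdots e^{\Omega(v_{k-1})}\,{\rm diag}(Z_1\cdots Z_k,1),\qquad v_i=Z_1\cdots Z_i\,g_i .
\tag{3.19}
$$

Together with eqs. (3.13) and (3.14), this determines all the parameters exactly. It involves no expansion in $\sin2\theta_{12}^m$, so it also holds through the solar resonance.

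The product can be replaced by the single rotation $e^{\Omega(v)}$, with $v=\sum_iv_i$. Then

$$
n\simeq O_1\begin{pmatrix}v\,\sin|v|/|v|\\ \cos|v|\end{pmatrix}.
\tag{3.20}
$$

To bound the error, we use $\|e^{\Omega}e^{\Omega'}-e^{\Omega+\Omega'}\|\le\frac12\|[\Omega,\Omega']\|$, valid for anti-Hermitian matrices. By induction, $K$ changes by at most $\sum_{i<j}|g_i||g_j|$. As a function of the unit flavour row on either side, $I$ is the expectation value of an operator between 0 and 1. It therefore changes by at most the same amount for each half. For symmetric mantle tracks at 1 GeV, in the model of ref. [3], the total is about $3\cdot10^{-5}$.

## 4 Consequences for the CP-phase measurement

To display the main effects we now simplify the parameters for a symmetric track. These simplifications are not used in the error bounds.

The vector $u_i$ is close to $(\sin\theta_i^m,0,\cos\theta_i^m)$, where [13]

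$$
\tan2\theta_i^m\simeq\frac{\sin2\theta_{13}}{\cos2\theta_{13}-2EV_i/\Delta m^2_{ee}},\qquad \Delta m_{ee}^2=\Delta m_a^2-m\sin^2\theta_{12}.
\tag{4.1}
$$

We also neglect the second component of $v$, which requires a solar conversion between a boundary and the surface. Then $\zeta=0$ and $v=(\eta,0)$, with

$$
\eta=\sum_{i=1}^{k-1}\left(\theta^m_{i+1}-\theta^m_i\right)(Z_1\cdots Z_i)_{11}.
\tag{4.2}
$$

Eq. (3.14) gives $Y\propto{\rm diag}(e^{-i\xi/2},e^{i\xi/2})\,Z_1\cdots Z_k$. Let $\alpha_X,\phi_X$ be the parameters of the pure doublet evolution $X_0=(Z_1\cdots Z_k)(Z_1\cdots Z_k)^T$, as in ref. [3]. To first order in $\eta$,

$$
\tilde s\,e^{i\xi}\simeq\sin\theta_1^m+\eta\cos\theta_1^m,\qquad \tilde\alpha\simeq\alpha_X,\qquad \tilde\phi\simeq\phi_X+\xi .
\tag{4.3}
$$

For a flux ratio $\nu_\mu:\nu_e=2:1$, the electron rate is proportional to

$$
I_{ee}+2I_{\mu e}\simeq1+\cos2\theta_{23}\left[(1-\tilde s^4)\sin^2\alpha_X-2\tilde s^2\tilde c^2\right]-\tilde c^2\tilde s\,\sin2\theta_{23}\sin2\alpha_X\,\sin(\delta+\phi_X+\xi).
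\tag{4.4}
$$

The CP term is thus rescaled by $\tilde c^2\tilde s/(c^2s)$, and its phase is shifted by $\xi$.

Consider the nadir angle $0.39\pi$, one of the optimal directions of ref. [3]. This track stays in the outermost layer, so $\eta=0$. With the inputs of that paper, eq. (4.1) gives the factors in Table 2.

| Channel | $E=400$ MeV | $E=1000$ MeV |
|---|---|---|
| $\nu$ with normal ordering, $\bar\nu$ with inverted ordering | 1.04 | 1.11 |
| $\nu$ with inverted ordering, $\bar\nu$ with normal ordering | 0.96 | 0.91 |

*Table 2: Coefficient of the CP term relative to its value with the vacuum $\theta_{13}$.*

This rescaling agrees with the matter correction to $\theta_{13}$ noted in ref. [4]. It makes the CP signal differ between the orderings by about 20% at 1 GeV, although $\alpha_X$ and $\phi_X$ barely depend on the ordering. Observables which subtract rates at two energies, such as those proposed in ref. [3], need a separate $\tilde\theta$ at each energy.

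For deeper tracks, eq. (4.3) specifies which effective angle must be used and supplies the phase $\xi$. In the mantle at 1 GeV, $|\eta|\lesssim0.009$. This changes the CP amplitude by up to a further 5% and shifts its phase by up to about $3^\circ$.

## 5 Measurements which do not resolve the deep layers

The vectors $v_i$ contain the fast phase accumulated between boundary $i$ and the surface. As a result, $I$ has small ripples in energy. Those from shallow boundaries are slow enough to survive in a realistic bin. Those from deep boundaries can be removed analytically.

Take a symmetric track and call the shells $q,\dots,k$ *thick*. Let $x_{\min}$ be the shortest length of a single crossing of one of them. Give state 3 an extra phase in each thick shell, equal on its two crossings, and let $\bar I$ be the average of $P$ over these phases. This keeps the pairs of histories which cross each thick shell equally often in state 3.

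Consider a discarded pair with at most two transitions in total, and put $f=\sigma-\sigma'$. Either $f$ has a single sign, or it equals $+1$ on an interval attached to one end, $-1$ on an interval attached to the other end, and zero in between. In both cases the folded function $f(x)+f(L-x)$ has a single sign. Since it is non-zero on a thick shell, $|\ell_\sigma-\ell_{\sigma'}|\ge x_{\min}$.

The weights $\kappa_\sigma\kappa_{\sigma'}$ of all pairs with $r$ transitions sum to at most $4e^{2\Gamma}(2\Gamma)^r/r!$. For $r=0$ only two of the four pairs are discarded. Eq. (3.7) then gives

$$
\left|\langle P\rangle-\langle\bar I\rangle\right|\le p^2e^{2\Gamma}\left[2\rho(L-\ell_s)+8\Gamma(1+\Gamma)\,\rho(x_{\min}-\ell_s)+\tfrac{16}3\Gamma^3e^{2\Gamma}\right].
\tag{5.1}
$$

For a smooth bin the error is again ${\cal O}(\varepsilon^3)$.

To evaluate $\bar I$, note that the average over the central phase turns $P$ into $I$. The remaining averages give $v_q,\dots,v_{k-1}$ independent uniform phases.

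Let $Q=O_1e^{\Omega(v_1)}\cdots e^{\Omega(v_{q-1})}$. Denote row $\beta$ of $U_aQ$ by $(l_+^T,h_+)$, and row $\alpha$ of $U_a^*Q$ by $(l_-^T,h_-)$. To second order, a further rotation $e^{\Omega(v)}$ acts on each row as

$$
l\to l-h\,v^*-\tfrac12(l^Tv)\,v^*,\qquad h\to h+l^Tv-\tfrac12|v|^2h .
$$

Define

$$
A_0=l_+^TX_0\,l_-,\qquad B_0=h_+h_-,\qquad b_{i\pm}=l_\pm^Tv_i,\qquad b'_{i\pm}=l_\pm^TX_0v_i^* .
$$

Terms of odd order vanish in the average, as do second-order terms involving two different boundaries. What remains is

$$
\begin{aligned}
\bar I_{\alpha\beta}=|A_0|^2+|B_0|^2+\sum_{i=q}^{k-1}\Big\{&|h_+b_{i-}+h_-b_{i+}|^2+|h_+b'_{i-}+h_-b'_{i+}|^2-2|g_i|^2|B_0|^2\\
&-{\rm Re}\left[A_0^*\left(b_{i+}b'_{i-}+b_{i-}b'_{i+}\right)\right]\Big\}+{\cal O}(\varepsilon^4).
\end{aligned}
\tag{5.2}
$$

No fast phase of a thick shell appears in this formula. The cross terms inside the two squared sums describe the interference of transitions at mirror points. The largest $g_i$ belongs to the core–mantle boundary. For neutrinos with normal ordering at 1 GeV it has $|g_i|\simeq0.04$, so the correction has a natural size of a few times $10^{-3}$.

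## 6 Summary

We have derived averaged oscillation probabilities for atmospheric neutrinos without assuming that the third eigenstate decouples. It suffices to remove its coherence at the midpoint of the track.

Eq. (3.9) bounds the resulting error for any bin shape and for general density profiles. For smooth bins the error is of third order in $2EV/\Delta m_a^2$, compared with first or second order for the decoupling formulae. For a layered Earth it vanishes to all orders in generic directions. Eqs. (3.16) and (3.19) give the probabilities in closed form, and eq. (5.2) removes the remaining fast phases of the deep layers.

The bound is not small for short tracks, where the fast oscillations are not averaged. It also weakens to second order for tracks which graze a density jump, and it does not cover the 1–3 resonance. Within its range, the corrections to the CP term reach about 10% at 1 GeV and change sign with the mass ordering. They should be included when analytical formulae are used to extract $\delta$.

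## Appendix A: The third eigenstate at complex energy

In the vacuum mass basis,

$$
{\cal H}=\lambda M+V\,ee^T,\qquad e=(c\,f,\ s),\qquad f=(\cos\theta_{12},\sin\theta_{12}).
$$

For the normal ordering, $M={\rm diag}(M_L,D_+)$, where $M_L$ is diagonal with entries $0$ and $m$.

For the inverted ordering, we conjugate all amplitudes at real $\lambda$, which replaces ${\cal H}$ by $-{\cal H}$. Adding $\lambda m$ only changes an overall phase. The Hamiltonian then has the same form as above, with $V\to-V$ and the entries of $M_L$ exchanged. None of our estimates depends on these changes.

A vector $\hat u=(y,1)$ is an eigenvector of ${\cal H}$ precisely when

$$
\left(R+Vsc\,f^Ty\right)y=Vsc\,f,\qquad R=\lambda(D_+-M_L)+V(s^2-c^2ff^T).
\tag{A.1}
$$

Put $a=\lambda_0D-|V|$ and $b=|V|sc$. For ${\rm Re}\,\lambda\ge\lambda_0$ the Hermitian part of $R$ is at least $a$, so $|Ry|\ge a|y|$ for all $y$. Condition (3.1) says that $a>2b$, and $\tau_V\equiv\tau(V)$ is the smaller root of

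$$
b\,\tau_V^2-a\,\tau_V+b=0 .
\tag{A.2}
$$

The map $y\mapsto(R+Vsc\,f^Ty)^{-1}Vsc\,f$ sends the ball $|y|\le\tau_V$ to itself, since $b/(a-b\tau_V)=\tau_V$. By the resolvent identity, its Lipschitz constant is at most $b^2/(a-b\tau_V)^2=\tau_V^2<1$.

The map therefore has a unique fixed point. As a uniform limit of analytic iterates, this point is analytic in $\lambda$. It is smooth in $V$ and vanishes at $V=0$, so it describes state 3. Because inequality (3.1) is strict, the construction extends slightly to the left of ${\rm Re}\,\lambda=\lambda_0$.

Differentiating eq. (A.1) with respect to $V$ gives

$$
\left[R+Vsc\,(f^Ty+yf^T)\right]\partial_Vy=(cf-sy)(s+c\,f^Ty).
$$

Comparing with the derivative of eq. (A.2), we find

$$
|\partial_Vy|\le\frac{sc+\tau_V+sc\,\tau_V^2}{a-2b\tau_V}=\frac{d\tau_V}{d|V|}.
$$

The potential has a fixed sign along the track, so for any two layers

$$
|y-y'|\le|\tau(V)-\tau(V')|.
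\tag{A.3}
$$

We can now prove the three properties used in Section 3.1.

1. Since ${\cal H}$ is symmetric, $\Pi=\hat u\hat u^T/(\hat u^T\hat u)$ commutes with it. This projector is analytic, and its norm is $(1+|y|^2)/|1+y^Ty|\le p$. A non-trivial projector and its complement have equal norms.

2. A vector in state 3 has a fraction $1/(1+|y|^2)\ge1-\tau^2$ of its squared norm in the third component. A doublet vector satisfies $\hat u^T\psi=0$, so $|\psi_3|\le\tau|\psi|$.

3. Let primes refer to the next layer. For $\psi$ in state 3 and in the doublet, respectively,
$$
(1-\Pi')\psi=\psi_3\,(1-\Pi')(\hat u-\hat u'),\qquad \Pi'\psi=\hat u'\,\frac{(\hat u'-\hat u)^T\psi}{\hat u'^T\hat u'} .
$$
Both vectors have norm at most $p\,|y-y'|\,|\psi|\le\gamma_j|\psi|$. The remaining part of $\psi$ has norm at most $(1+\gamma_j)|\psi|$, by the triangle inequality.

## Appendix B: Size of the error for a five-layer Earth

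We use the model of ref. [3], with source and detector at the surface. The shell radii are $r=1,\ 0.937,\ 0.895,\ 0.546,\ 0.192$ in units of 6371 km. The potentials are $(1.29,\ 1.47,\ 1.88,\ 4.00,\ 4.63)\cdot10^{-19}$ MeV. The central oscillation parameters of that paper satisfy, for both orderings,

$$
D\ge2.42\cdot10^{-3}\ {\rm eV}^2,\qquad D_+\ge2.495\cdot10^{-3}\ {\rm eV}^2,\qquad \frac m{D_+}\le0.0303,\qquad \sin2\theta_{13}\le0.2934 .
$$

For $w$ we take the convolution of four rectangles of width $0.25\ {\rm GeV}^{-1}$, centred at $\lambda=1\ {\rm GeV}^{-1}$. This bin is centred at 500 MeV, extends from 333 to 1000 MeV, and has a relative r.m.s. width of 14% in $1/E$. Since $\|w^{(4)}\|=(8\ {\rm GeV})^4$,

$$
\rho(\ell)\le\min\left\{1,\ (633\ {\rm km}/\ell)^4\right\}\qquad(\ell>0).
$$

Eq. (3.2) gives $\tau(V)\simeq0.0175,\ 0.0203,\ 0.0270,\ 0.0728,\ 0.0917$ in the five shells. We merge the two shallow boundaries and place them at the larger of their depths, which can only increase the bound. The strengths are then at most $0.0097$ for this pair, $0.0467$ for the core–mantle boundary and $0.0192$ for the inner-core boundary.

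At nadir angle $\theta$, a boundary of radius $r$ has depth

$$
d=\left(\cos\theta-\sqrt{r^2-\sin^2\theta}\right)\cdot6371\ {\rm km}.
$$

Substitution in eq. (3.9) gives Table 3, where every entry is rounded so as to weaken the bound.

| $\theta$ | $L-\ell_s$ (km) | Depths (km) | $2p^2e^{4\Gamma}$ | Sum in eq. (3.9) | Error bound |
|---|---|---|---|---|---|
| $0.39\pi$ | 4180 | none | 2.01 | $5.3\cdot10^{-4}$ | $1.1\cdot10^{-3}$ |
| $0.25\pi$ | 8720 | 1010 | 2.2 | $3.0\cdot10^{-5}$ | $7\cdot10^{-5}$ |
| $0.18\pi$ | 10310 | 820, 4720 | 3.3 | $4.4\cdot10^{-3}$ | $1.5\cdot10^{-2}$ |
| $0.12\pi$ | 11360 | 730, 3360 | 3.3 | $5.6\cdot10^{-5}$ | $1.9\cdot10^{-4}$ |
| $0$ | 12140 | 670, 2900, 5150 | 3.8 | $3.7\cdot10^{-4}$ | $1.5\cdot10^{-3}$ |

*Table 3: Upper bounds on $|\langle P_{\alpha\beta}\rangle-\langle I_{\alpha\beta}\rangle|$, valid for all channels and all values of $\theta_{23}$ and $\delta$.*

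The track at $0.18\pi$ grazes the core, so two strong boundaries lie near its midpoint and the bound is weak. At $0.39\pi$ the bound comes entirely from incomplete averaging of the main fast oscillation.

For comparison, take neutrinos with normal ordering at $0.39\pi$ and 500 MeV. Using the vacuum $\theta_{13}$ in eq. (3.18) changes its constant term by about $2.5\cdot10^{-3}$ and the amplitude of its CP term by about $3.7\cdot10^{-3}\,|\sin2\tilde\alpha|$.
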